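\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathbb U}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Radicals and unipotent representations over rigid fields]
{An elementary proof of the kernel unipotent conjecture and of Massey
vanishing for rigid fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min\'a\v{c} and T\^an proved that odd rigid fields satisfy the Kernel
$n$-Unipotent Conjecture and the Vanishing $n$-Massey Conjecture for all $n$.
We give a short proof that starts from the definition of rigidity and uses
only Kummer theory, Hilbert's Theorem~90 and the norm criterion for cup
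products. The unipotent representations come from the Galois action on the
roots of a binomial. We need no presentation of a Galois group, no valuations,
no theory of powerful groups, and no form of the Merkurjev--Suslin theorem.
The argument also applies to $p=2$ when $-1$ is a square.
\end{abstract}
\maketitle

\section{Introduction}

It has been known since the work of Artin and Schreier that absolute Galois
groups obey restrictions which general profinite groups do not. In 2013,
J.~Min\'a\v{c} and N.~D.~T\^an proposed two further restrictions. Each says
that a Galois group has many representations, that is, continuous
homomorphisms, into the groups $\U_n(\F_p)$ of upper unitriangular $n\times n$
matrices.

Fix a prime $p$. For a field $F$, write $G_F$ for the absolute Galois group,
$F(p)$ for the maximal $p$-extension, and $G_F(p)=\Gal(F(p)/F)$. The Zassenhaus
filtration of a pro-$p$-group $G$ is given by
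\[
G_{(1)}=G,\qquad
G_{(n)}=G_{(\lceil n/p\rceil)}^p\prod_{i+j=n}[G_{(i)},G_{(j)}].
\]
Here powers and commutators of subgroups denote the closed subgroups generated
by the corresponding elements. The next property goes back to I.~Efrat
\cite{Ef}, who proved it for free pro-$p$-groups.

\begin{defn}
A pro-$p$-group $G$ has the \emph{kernel $n$-unipotent property} if $G_{(n)}$
is the intersection of the kernels of all representations $G\to\U_n(\F_p)$.
\end{defn}

Suppose that $F$ contains a primitive $p$-th root of unity $\zeta_p$, and let
$n\ge3$. The Kernel $n$-Unipotent Conjecture asserts that $G_F(p)$ has this
property. The Vanishing $n$-Massey Conjecture asserts that every defined
$n$-fold Massey product of classes in $H^1(G_F,\F_p)$ contains $0$. The recent
preprint \cite{MTT} gives counterexamples to the second conjecture for $n=4$
and all odd $p$. For odd rigid fields, however, both conjectures were proved in
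\cite{MT}.

We work under the following hypothesis, whose second half is vacuous for odd
$p$:
\begin{equation}\tag{H}\label{H}
\zeta_p\in F,\qquad\text{and}\qquad \sqrt{-1}\in F\ \text{ if } p=2.
\end{equation}
For $a\in F^\times$, the Kummer character $\chi_a\in H^1(G_F,\F_p)$ is given by
$g(\sqrt[p]{a})=\zeta_p^{\chi_a(g)}\sqrt[p]{a}$.

\begin{defn}\label{def:rigid}
A field $F$ satisfying \eqref{H} is \emph{rigid} if $\chi_a\cup\chi_b\neq0$
whenever $\chi_a$ and $\chi_b$ are linearly independent over $\F_p$.
\end{defn}

We reprove the main results of \cite{MT}, namely its Theorems 5.2, 8.1 and 8.5.
They are contained in Theorems~\ref{thm:kernel}, \ref{thm:constant}
and~\ref{thm:massey} below. The first and the third establish the two
conjectures for rigid fields, with no finiteness assumption on
$F^\times/F^{\times p}$. The second says that $\langle\chi,\dots,\chi\rangle$
contains $0$, and it does not require rigidity.

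The proof of the kernel theorem in \cite{MT}, which is the only one we know
of, begins by quoting the structure of $G_F(p)$ and of its Zassenhaus
quotients. That structure theory is due to Ware \cite{Wa}, Engler and
Koenigsmann \cite{EK}, and Chebolu, Min\'a\v{c} and Quadrelli \cite{CMQ}. Its
central point is that rigidity passes to $p$-extensions. This is proved with
valuations in \cite{EK}. In \cite{CMQ} it is proved by way of the Brauer group
and the Merkurjev--Suslin theorem, and the group is then determined using
powerful pro-$p$-groups. Min\'a\v{c} and T\^an go on to construct matrices
satisfying the defining relations and to compute their orders. For Massey
products they distinguish three cases according to the splitting field of a
binomial. Quadrelli later extended the results on Massey products to Kummerian
groups and to groups of elementary type with torsion-free orientation
\cite[Theorems 3.10 and 1.2]{Qu}.

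Two observations shorten this route. First, the Galois group already acts on
the $\F_p$-vector space whose basis is the set of roots of $X^{p^s}-a$, and
quotients of this space give all the representations we need. So there are no
relations to verify and no cases to distinguish. Second, the passage of
rigidity to $p$-extensions follows in a few lines from a norm identity in an
extension with group $(\Z/p\Z)^2$.

Besides basic Galois theory, we use the following classical facts. In
(a)--(c), the field $F$ contains $\zeta_p$, and $\mu_p=\langle\zeta_p\rangle$.
\begin{enumerate}
\item[(a)] Kummer theory \cite[VI, \S8]{La}. The map $a\mapsto\chi_a$ induces
an isomorphism $F^\times/F^{\times p}\simeq H^1(G_F,\F_p)$. Dually, every
homomorphism $\{y\in F(p)^\times: y^p\in F\}/F^\times\to\mu_p$ has the form
$y\mapsto h(y)/y$ with $h\in G_F(p)$.
\item[(b)] Hilbert's Theorem 90 \cite[VI, \S6]{La}. In a finite cyclic
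extension of $F$ with group $\langle\sigma\rangle$, every element of norm $1$
has the form $\sigma(x)/x$.
\item[(c)] The norm criterion \cite[XIV, \S2]{Se1}. One has
$\chi_a\cup\chi_b=0$ if and only if $b$ is a norm from $F(\sqrt[p]{a})$.
\item[(d)] Witt's theorem \cite[II, \S2.2]{Se2}. If $F$ has characteristic $p$,
then $G_F(p)$ is a free pro-$p$-group. This is used only for the characteristic
$p$ case of Theorem~\ref{thm:constant}.
\end{enumerate}

Section~\ref{sec:rep} constructs the representations. Section~\ref{sec:rigid}
shows that the maximal $p$-extension of a rigid field is generated by radicals,
and Section~\ref{sec:kernel} deduces the kernel theorem. Massey products are
recalled in Section~\ref{sec:review}, and their vanishing is proved in
Section~\ref{sec:massey}.

\section{Unipotent representations attached to radicals}\label{sec:rep}

In Sections \ref{sec:rep}--\ref{sec:kernel}, the field $F$ satisfies \eqref{H}
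and $G=G_F(p)$. The field $F(p)$ has no Galois extension of degree $p$, so it
contains all $p$-power roots of its elements. Consider the multiplicative
groups
\[
R_s=\{x\in F(p)^\times : x^{p^s}\in F\}\quad(s\ge0),\qquad
R=\bigcup_{s\ge0}R_s .
\]
If $g\in G$ and $\zeta$ is a root of unity of $p$-power order, then by
\eqref{H} we can write $g(\zeta)=\zeta^t$ with a positive integer $t$ such that
\begin{equation}\label{eq:t}
t\equiv1 \pmod p,\qquad\text{and}\qquad t\equiv 1\pmod 4\ \text{ if }p=2 .
\end{equation}

\begin{prop}\label{prop:rep}
Let $n\ge2$, and let $q=p^s$ satisfy $q/p<n\le q$. Let $x\in R_s$ and $a=x^q$.
There is a representation $\rho\colon G\to\U_n(\F_p)$ such that
\begin{enumerate}
\item $\rho_{i,i+1}=\chi_a$ for $1\le i<n$;
\item every element of $\ker\rho$ fixes $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a primitive $q$-th root of unity $\zeta$ with $\zeta^{q/p}=\zeta_p$. The
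group $G$ permutes the $q$ roots $\zeta^jx$ of $X^q-a$, so it acts continuously
on the $\F_p$-vector space $V$ with these roots as a formal basis. Writing $u^j$
for the basis vector $\zeta^jx$, we identify
\[
V=\F_p[u]/(u^q-1)=\F_p[T]/(T^q),\qquad u=1+T .
\]
Let $g\in G$. Write $g(x)=\zeta^kx$ with $0\le k<q$, and $g(\zeta)=\zeta^t$
with $t$ as in \eqref{eq:t}. Then $\chi_a(g)=k \bmod p$. Moreover $g$ sends
$u^j$ to $u^{k+tj}$, and hence sends any $f(u)$ to $u^kf(u^t)$. By
\eqref{eq:t}, $p$ divides $t-1$ and $\binom t2$, so $u^t-1\equiv T\pmod{T^3}$.
Therefore
\[
g\cdot T^i=(1+T)^k(u^t-1)^i\equiv T^i+kT^{i+1}\pmod{T^{i+2}}\qquad(i\ge0).
\]
Thus $G$ acts on $V/T^nV$. In the basis $T^{n-1},\dots,T,1$, this action is a
representation $\rho\colon G\to\U_n(\F_p)$ satisfying (1).

If $g(x)\ne x$, then $k=p^em$ with $p\nmid m$ and $p^e\le q/p<n$. So
$g\cdot1=(1+T^{p^e})^m=1+mT^{p^e}+\cdots$ differs from $1$ in $V/T^nV$. This
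proves (2).
\end{proof}

\begin{rmk}
The operators $f(u)\mapsto uf(u)$ and $f(u)\mapsto f(u^t)$ are, for suitable
$t$, the matrices $B$ and $A$ of \cite[Section 3]{MT}, which extends a
construction of Janusz. What we add is that they arise from a permutation
module, so that $\rho$ is automatically a homomorphism. Quotients of a group
ring by powers of its augmentation ideal are also used to study Massey products
in \cite{Sh} and \cite{LLSWW}.
\end{rmk}

We shall use the following formula twice.

\begin{lem}\label{lem:power}
Let $q=p^s$, $x\in R_{s+1}$ and $h\in G$. Then $h^q(x)/x=h(x^q)/x^q$.
\end{lem}

\begin{proof}
Write $h(x)=\zeta x$, where $\zeta^{pq}=1$, and $h(\zeta)=\zeta^t$ with $t$ as
in \eqref{eq:t}. The two sides are $\zeta^{1+t+\dots+t^{q-1}}$ and $\zeta^q$.
The first exponent is the product of the $s$ numbers $1+w+\dots+w^{p-1}$, where
$w=t^{p^i}$ and $0\le i<s$. By \eqref{eq:t}, each of these is congruent to
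$p+\binom p2(w-1)\equiv p$ modulo $p^2$. So their product is congruent to $q$
modulo $pq$.
\end{proof}

\section{Maximal $p$-extensions of rigid fields}\label{sec:rigid}

Under \eqref{H}, $-1$ is a $p$-th power. So for
$a\in F^\times\setminus F^{\times p}$, the norm $(-1)^{p-1}a$ of $\sqrt[p]a$
equals $a$ modulo $F^{\times p}$. By (c), the cup product is then an
alternating bilinear map on $F^\times/F^{\times p}$. Also by (c), $F$ is rigid
exactly when, for each such $a$, the group of norms from $F(\sqrt[p]a)$ is
$\langle a\rangle F^{\times p}$.

\begin{lem}\label{lem:cyclic}
Let $F$ be rigid, and let $K=F(\alpha)$ with
$\alpha^p\in F^\times\setminus F^{\times p}$. Then
\[
K^\times=\langle\alpha\rangle F^\times K^{\times p}
        =\langle\alpha\rangle F^\times K^{\times p^2}.
\]
\end{lem}

\begin{proof}
Let $\sigma$ generate $\Gal(K/F)$. The group $A=\langle\alpha\rangle F^\times$
is stable under $\sigma$, and rigidity gives $N_{K/F}(K^\times)=N_{K/F}(A)$. By
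Hilbert's Theorem~90, every element of $K^\times$ is therefore an element of
$A$ times some $\sigma(x)/x$. Hence $\sigma-1$ is surjective on the
$\F_p$-vector space $W=K^\times/AK^{\times p}$. But $(\sigma-1)^p=\sigma^p-1=0$
on $W$, so $W=0$. This is the first equality, and substituting it into itself
gives the second.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:bicyclic}
Let $F$ be rigid, and let $L/F$ be Galois with group $(\Z/p\Z)^2$. Then
$L^\times=(R_1\cap L)L^{\times p}$.
\end{lem}

\begin{proof}
Let $x\in L^\times$. Each nontrivial element of $\Gal(L/F)$ lies in exactly one
of the $p+1$ subgroups of order $p$. Hence
\begin{equation}\label{eq:norm}
x^p\,N_{L/F}(x)=\prod_{M}N_{L/M}(x),
\end{equation}
where $M$ runs over the intermediate fields of degree $p$. Applying
Lemma~\ref{lem:cyclic} to each $M$, we get $x^p=rz^{p^2}$ with $r\in R_1$ and
$z\in L^\times$. Put $y=x/z^p$. Then $y^p=r$, so $y\in R_2\cap L$. For every
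$h\in G$, the element $h^p$ acts trivially on $L$, and Lemma~\ref{lem:power}
gives
\[
h(r)/r=h^p(y)/y=1 .
\]
So $r\in F$. Thus $y\in R_1\cap L$ and $x=yz^p$.
\end{proof}

\begin{prop}\label{prop:hereditary}
If $F$ is rigid, then so is every cyclic extension $K/F$ of degree $p$.
\end{prop}

\begin{proof}
Suppose not. Since the cup product is alternating, it vanishes identically on
some two-dimensional subspace $P$ of $K^\times/K^{\times p}$. By
Lemma~\ref{lem:cyclic}, the image of $F^\times$ in $K^\times/K^{\times p}$ has
codimension at most $1$. So $P$ has a basis represented by some $b\in F^\times$
and $c\in K^\times$.

Let $L=K(\beta)$ with $\beta^p=b$. Then $L/F$ is Galois with group
$(\Z/p\Z)^2$, and $c$ is a norm from $L$ to $K$. By Lemma~\ref{lem:bicyclic},
$c\in N_{L/K}(y)K^{\times p}$ for some $y\in R_1\cap L$. A generator of
$\Gal(L/K)$ multiplies $y$ by a $p$-th root of unity and $\beta$ by a primitive
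one, so $y\in\beta^jK^\times$ for some $j$. Taking norms gives
$c\in b^jK^{\times p}$, contrary to the independence of $b$ and $c$.
\end{proof}

\begin{thm}\label{thm:radical}
If $F$ is rigid, then $F(p)=F(R)$.
\end{thm}

\begin{proof}
Every finite Galois $p$-extension of $F$ is the top of a tower
$F=K_0\subset K_1\subset\dots\subset K_m$ of cyclic extensions of degree $p$.
All the $K_i$ are rigid by Proposition~\ref{prop:hereditary}. We show by
induction that
\[
K_i\subseteq F(R)\qquad\text{and}\qquad K_i^\times=(R\cap K_i)K_i^{\times p}.
\]
This is clear for $i=0$. If it holds for $i$, then by Kummer theory
$K_{i+1}=K_i(\alpha)$ with $\alpha^p\in R\cap K_i$. Hence $\alpha\in R$, which
gives the first assertion for $i+1$. Lemma~\ref{lem:cyclic}, applied to
$K_{i+1}/K_i$, gives the second.
\end{proof}

\begin{rmk}
The statements of Lemma~\ref{lem:cyclic}, Proposition~\ref{prop:hereditary} and
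Theorem~\ref{thm:radical} are known. The lemma is essentially
\cite[Lemma 3.12]{CMQ}, where it is deduced from the Galois module
decomposition of Min\'a\v{c} and Swallow \cite{MS}. For the proposition see
\cite[Proposition 2.2]{EK} and \cite[Theorem 3.14]{CMQ}. The proof in
\cite{CMQ} also starts from Lemma~\ref{lem:cyclic}, but it then identifies the
$p$-torsion of the Brauer group with $\bigwedge^2(F^\times/F^{\times p})$.
Lemma~\ref{lem:bicyclic} takes the place of that step.
Theorem~\ref{thm:radical} is the solvability by non-nested radicals found in
\cite{CMQ}. The identity \eqref{eq:norm} is classical; see \cite{BFHP} for
general relations of this kind.
\end{rmk}

\section{The kernel unipotent property over rigid fields}\label{sec:kernel}

Put $H_s=\Gal(F(p)/F(R_s))$. These groups form a decreasing sequence of closed
normal subgroups of $G$.

\begin{lem}\label{lem:approx}
For every $s\ge0$ we have $H_s\subseteq G^{p^s}H_{s+1}$.
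\end{lem}

\begin{proof}
Let $q=p^s$ and $g\in H_s$. Then $x\mapsto g(x)/x$ is a homomorphism
$R_{s+1}/R_s\to\mu_p$. The map $x\mapsto x^q$ induces an isomorphism
$R_{s+1}/R_s\simeq R_1/F^\times$. So by (a) there is $h\in G$ with
$g(x)/x=h(x^q)/x^q$ for all $x\in R_{s+1}$. By Lemma~\ref{lem:power}, $g$ and
$h^q$ agree on $R_{s+1}$.
\end{proof}

\begin{thm}\label{thm:kernel}
Let $F$ be a rigid field and $G=G_F(p)$. Let $n\ge1$, and let $q=p^s$ be the
least power of $p$ with $q\ge n$. Then
\[
G_{(n)}=\bigcap_{\rho\colon G\to\U_n(\F_p)}\ker\rho=H_s=G^q .
\]
In particular, $G$ has the kernel $n$-unipotent property for every $n$.
\end{thm}

\begin{proof}
For $n=1$ all four groups equal $G$. Let $n\ge2$, and write $D$ for the
intersection of the kernels. We prove
\[
G^q\subseteq G_{(n)}\subseteq D\subseteq H_s\subseteq G^q .
\]

The first two inclusions are standard and hold in any pro-$p$-group. The first
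follows from $G_{(\lceil n/p\rceil)}^p\subseteq G_{(n)}$ by induction on $s$.
For the second, let $J$ be the algebra of strictly upper triangular $n\times n$
matrices over $\F_p$. We have $[1+J^i,1+J^j]\subseteq1+J^{i+j}$ and
$(1+Y)^p=1+Y^p$ for $Y\in J$. By induction $\rho(G_{(i)})\subseteq1+J^i$ for
every $\rho$, and $J^n=0$.

The third inclusion is Proposition~\ref{prop:rep}(2), applied to each
$x\in R_s$.

Finally, let $g\in H_s$. Repeated use of Lemma~\ref{lem:approx} gives
$g\in G^qH_m$ for all $m\ge s$. The closed sets $G^qg\cap H_m$ are thus
nonempty and decreasing, so by compactness they have a common point. By
Theorem~\ref{thm:radical} we have $\bigcap_mH_m=1$. So this point is $1$, and
$g\in G^q$.
\end{proof}

\begin{rmk}
In \cite{MT} rigidity is defined for odd $p$ only. If one imposes the condition
of Definition~\ref{def:rigid} for $p=2$ on a field with
$-1\notin F^{\times2}$, the kernel property still holds. Indeed,
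$\chi_a\cup\chi_{-a}=0$ then forces $-a$ to be a square for every nonsquare
$a$, so $G$ is procyclic. The unipotent Jordan block of size $n$ has order $q$,
so $G/G^q$ embeds in $\U_n(\F_2)$. Hence $D\subseteq G^q$, and $D=G_{(n)}$.
\end{rmk}

\section{Massey products and superdiagonals}\label{sec:review}

Let $G$ be a profinite group, $n\ge3$, and
$\alpha_1,\dots,\alpha_n\in H^1(G,\F_p)$. A \emph{defining system} consists of
continuous maps $a_{ij}\colon G\to\F_p$, for $1\le i<j\le n+1$ and
$(i,j)\ne(1,n+1)$, such that $a_{i,i+1}=\alpha_i$ and
\begin{equation}\label{eq:system}
\delta a_{ij}=\sum_{i<l<j}a_{il}\cup a_{lj}.
\end{equation}
Here $\delta a(g,h)=a(g)+a(h)-a(gh)$ and $(a\cup b)(g,h)=a(g)b(h)$. The
\emph{Massey product} $\langle\alpha_1,\dots,\alpha_n\rangle$ is the set of
classes in $H^2(G,\F_p)$ of the cocycles $\sum_{l=2}^na_{1l}\cup a_{l,n+1}$
obtained from defining systems. It is \emph{defined} if it is nonempty. In that
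case \eqref{eq:system} with $j=i+2$ gives $\alpha_i\cup\alpha_{i+1}=0$ in
$H^2(G,\F_p)$ for $1\le i<n$.

For any $n\ge0$, call $(\alpha_1,\dots,\alpha_n)$ a \emph{superdiagonal} if
some representation $\rho\colon G\to\U_{n+1}(\F_p)$ has $\rho_{i,i+1}=\alpha_i$
for all $i$. The following facts are well known. Part (3) is the easy direction
of Dwyer's theorem \cite[Theorem 2.4]{Dw}, and part (2) is used in the same way
in \cite[Section 2]{Qu}.

\begin{lem}\label{lem:super}
Let $(\alpha_1,\dots,\alpha_n)$ and $(\beta_1,\dots,\beta_m)$ be
superdiagonals.
\begin{enumerate}
\item For $c_1,\dots,c_n\in\F_p^\times$, the sequence
$(c_1\alpha_1,\dots,c_n\alpha_n)$ is a superdiagonal.
\item The sequence $(\alpha_1,\dots,\alpha_n,0,\beta_1,\dots,\beta_m)$ is a
superdiagonal.
\item If $n\ge3$, then $\langle\alpha_1,\dots,\alpha_n\rangle$ is defined and
contains $0$.
\end{enumerate}
\end{lem}

\begin{proof}
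For (1), conjugate by a diagonal matrix with entries $d_i$ such that
$d_i/d_{i+1}=c_i$. For (2), take the direct sum of the two representations. For
(3), use (1) to choose $\rho$ with $\rho_{i,i+1}=-\alpha_i$, and put
$a_{ij}=-\rho_{ij}$. The $(i,j)$ entry of $\rho(gh)=\rho(g)\rho(h)$ is
precisely \eqref{eq:system}. So we have a defining system, and the $(1,n+1)$
entry shows that its cocycle is the coboundary $\delta a_{1,n+1}$.
\end{proof}

\section{Massey vanishing over rigid fields}\label{sec:massey}

In this section $G$ is either $G_F$ or $G_F(p)$. The two groups have the same
characters with values in $\F_p$, and a superdiagonal for $G_F(p)$ is also one
for $G_F$.

\begin{thm}\label{thm:constant}
Let $F$ be a field which satisfies \eqref{H} or has characteristic $p$, and let
$\chi\in H^1(G,\F_p)$. Then the constant sequence $(\chi,\dots,\chi)$ of any
length $n\ge1$ is a superdiagonal. For $n\ge3$, the $n$-fold Massey product
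$\langle\chi,\dots,\chi\rangle$ is therefore defined and contains $0$.
\end{thm}

\begin{proof}
Under \eqref{H}, write $\chi=\chi_a$ and apply Proposition~\ref{prop:rep}(1)
with $n+1$ in place of $n$, taking for $x$ any $q$-th root of $a$. In
characteristic $p$, let $B\in\U_{n+1}(\F_p)$ be the unipotent Jordan block.
Every superdiagonal entry of $B^k$ equals $k$. Since $G_F(p)$ is free by (d),
$\chi$ lifts along the surjection $\langle B\rangle\to\F_p$, $B^k\mapsto k$.
The last assertion follows from Lemma~\ref{lem:super}(3).
\end{proof}

\begin{thm}\label{thm:massey}
Let $F$ be a rigid field, $n\ge3$, and
$\alpha_1,\dots,\alpha_n\in H^1(G,\F_p)$. If $\alpha_i\cup\alpha_{i+1}=0$ for
$1\le i<n$, then $\langle\alpha_1,\dots,\alpha_n\rangle$ is defined and
contains $0$. In particular, every defined $n$-fold Massey product contains
$0$.
\end{thm}

\begin{proof}
Cut the sequence at its zero terms into blocks, possibly empty, of nonzero
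terms. By rigidity, adjacent terms in a block are proportional. So each block
is a superdiagonal, by Theorem~\ref{thm:constant} and
Lemma~\ref{lem:super}(1). The whole sequence is then a superdiagonal by
Lemma~\ref{lem:super}(2), and Lemma~\ref{lem:super}(3) applies.
\end{proof}

\end{document}
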